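\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{MAXIMUM NONEXTENSIVE ENTROPY OF REALIZABLE NETWORKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scale-free degree distributions are often obtained by maximizing Tsallis entropy of index $q$ at fixed mean degree. This argument never uses the fact that the distribution must come from a network, and it has no solution for $q\ge2$. We maximize the same entropy over all hidden-variable networks, for every $q>1$. The known exponent $\gamma=q/(q-1)$ survives for $q<2$. For $q>2$ half of all link ends condense on hubs of macroscopic degree, and the other nodes follow a power law with the new exponent $\gamma=q$. At fixed link density we find the limiting maximum explicitly. For $q\ge2$ it is attained by a threshold network.\\

\noindent
PACS numbers: 89.75.Hc 89.70.Cf 05.90.+m\\
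{\it Keywords:} Complex networks, Nonextensive statistics, Graphical degree sequences, Threshold graphs
\end{abstract}

In many biological, social and technological networks the probability $P(k)$ that a node has $k$ links decays roughly as $k^{-\gamma}$, usually with $\gamma>2$ \cite{AB}. Growth models explain this by a particular dynamics. Information theory asks instead whether the power law is already the least biased guess when only the mean degree is known.\\

Wilk and W\l odarczyk \cite{WW} answered this question using Tsallis entropy \cite{T} with index $q>1$. Their problem amounts to maximizing
\begin{equation}
Z[P]=\sum_{k}P(k)^{\alpha},\quad \alpha=\frac1q,\qquad\text{at fixed}\quad \sum_k kP(k)=\lambda .\label{Z}
\end{equation}
Its solution is the $q$-exponential law\footnote{In \cite{WW} one maximizes $S_q=(1-\sum\pi_k^q)/(q-1)$ with the mean of the escort distribution $P=\pi^q/\sum\pi^q$ fixed. Since $\sum\pi^q=Z[P]^{-q}$, this is problem (\ref{Z}), cf.\ \cite{TMP}. The law fitted to data in \cite{WW} has the form of this $P$. We also allow $k=0$.}
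\begin{equation}
P_q(k)\propto(1+k/k_0)^{-q'},\qquad q'=\frac{q}{q-1},\label{Pq}
\end{equation}
with $k_0$ fixed by $\lambda$. It exists only for $q<2$. For $q\ge2$ the sum $Z$ is unbounded.\\

The law (\ref{Pq}) has since been realized by hidden variables \cite{AT}, by growth rules \cite{ON} and by the configuration model \cite{SF}. In these works the distribution is chosen first and the network is built afterwards. Another line of work maximizes the entropy of a whole ensemble of graphs, either Shannon's \cite{PN,HLK} or, recently, a nonextensive one \cite{DGJ}. There a heterogeneous degree distribution is an input. It is also known that the Erd\H os--Gallai conditions \cite{EG} exclude power laws with $1<\gamma<2$ unless they are cut off \cite{DGB,BKHJ}, and exclude many double power laws \cite{VSCC}. These results show what is forbidden, but do not say which of the allowed distributions has the largest entropy.\\

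In this note we maximize (\ref{Z}) over networks. Each of $N$ nodes receives an independent label $\xi$, uniform on $[0,1]$. Given the labels, pairs of nodes are linked independently with probability $W(\xi,\eta)$. The symmetric measurable function $0\le W\le1$ is arbitrary and may depend on $N$. This is the general hidden-variable network \cite{CCRM,BP}. Put
\[
d(\xi)=\int_0^1W(\xi,\eta)\,d\eta,\qquad X=d(\xi),\qquad p=\av X=\frac{\lambda}{N-1}.
\]
Given $X$, the degree $D$ of a node is binomial with parameters $N-1$ and $X$, and $P(k)={\rm Prob}(D=k)$. Let $Z_N$ be the supremum of $Z[P]$ over all $W$ with mean degree $\lambda$. We call a sequence of such networks {\it optimal} if their degree distributions satisfy $Z_N-Z[P_N]\to0$.\\

Our main result is that, for fixed $\lambda>0$ and $N\to\infty$, every optimal sequence behaves as follows.

$(a)$ If $1<q<2$, then $P_N(k)\to P_q(k)$ for all $k$.

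$(b)$ If $q=2$, then $Z_N=\sqrt{\lambda\ln N}+O(1)$ and $P_N(0)\to1$.

$(c)$ If $q>2$, put
\begin{equation}
\kappa=\frac{(q-2)\lambda}{2},\qquad r(y)=\frac{q-1}{\kappa}\Big(1+\frac y\kappa\Big)^{-q}.\label{r}
\end{equation}
Every limit $P$ of a subsequence of $P_N$ satisfies
\begin{gather}
\sum_{j\ge k}P(j)\sim\Big(\frac\kappa k\Big)^{q-1}\qquad(k\to\infty),\label{tail}\\
\sum_{k\ge0}\Big|P(k)-\int_k^{k+1}r(y)\,dy\Big|\le\frac{C_q}{\sqrt\lambda},\label{whole}
\end{gather}
where $C_q$ depends only on $q$. For $0<x<1$ the mean number of nodes with more than $xN$ links obeys
\begin{equation}
N\sum_{k>xN}P_N(k)\ \to\ \kappa\big(x^{-1/(q-1)}-1\big).\label{hubs}
\end{equation}
Finally, with $V(p)$ given by eq.~(\ref{V}) below,
\begin{equation}
Z_N=N^{1-\alpha}V(p)+O(1)\sim\Big(\frac\lambda2\Big)^{\alpha}\Big(\frac{q-1}{q-2}\Big)^{1-\alpha}N^{1-2\alpha}.\label{ZN}
\end{equation}

Notice that $r$ is the law (\ref{Pq}) with $q$ and $q'$ interchanged. Notice also that the right side of (\ref{hubs}) has integral $\lambda/2$, so the macroscopic hubs hold half of all link ends.\\

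These statements rest on a continuous problem which can be solved exactly. For a random variable $Y$ in $[0,1]$ let $b_Y(x)={\rm Prob}(Y>x)$, and let $a_Y(t)$ be the length of $\{x\in[0,1]:b_Y(x)>t\}$. Let $\rho_Y=-b_Y'$ be the density of the absolutely continuous part of $Y$, and put $\Phi(Y)=\int_0^1\rho_Y^\alpha$. We shall prove:

$(d)$ Among all $W$ with link density $0<p<1/2$, the functional $\Phi(X)$ attains its maximum $V(p)$ at exactly one law of $X$, described next. At fixed $p$ one has $N^{\alpha-1}Z_N\to V(p)$.\footnote{The case $p>1/2$ follows from $W\to1-W$. For $p=1/2$ the maximizer is the uniform law, realized by linking the pairs with $\xi+\eta<1$.}

For $q\le2$ this law has density $\rho_*(x)\propto(1+cx)^{-q'}$ on $[0,1]$, with $c>0$ fixed by $p$. For $q>2$ put $h(u)=(1-\alpha)u^{-\alpha}+\alpha u^{\alpha-1}$. The tail $T=b_X$ is then the curve
\begin{equation}
x=R\,h(u)-t_0,\qquad T(x)=R\,h(1/u)-t_0,\qquad 1/u_0\le u\le u_0,\label{curve}
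\end{equation}
where $R=1/[h(1/u_0)-h(u_0)]$ and $t_0=Rh(u_0)$. Differentiation gives $T'(x)=-u$, and the integrals $V=\int u^\alpha dx$ and $p=\int T\,dx$ are
\begin{equation}
V=\alpha(1-\alpha)R\Big[2\ln u_0+\frac{u_0^{1-2\alpha}-u_0^{2\alpha-1}}{1-2\alpha}\Big],\qquad p=RV-t_0 .\label{V}
\end{equation}
The second equation fixes $u_0>1$. It has a solution because $p\to1/2$ as $u_0\to1$, while for $u_0\to\infty$
\begin{equation}
R\sim q\,u_0^{\alpha-1},\quad t_0\sim\frac{q-1}{u_0},\quad V\sim\frac{q-1}{q-2}\,u_0^{-\alpha},\quad p\sim\frac{2t_0}{q-2}.\label{asym}
\end{equation}
The substitution $u\to1/u$ shows that $T$ is its own inverse. Hence the rule ``link $\xi$ and $\eta$ if $\eta<T(\xi)$'' is symmetric, and it gives $b_X=T$. Such a rule defines a threshold network \cite{CCRM,DHJ}.\\

We begin with the restriction which a network imposes on $X$. Take any event of probability $t$, and let $\pi(\xi)$ be its conditional probability given $\xi$. By the symmetry of $W$,
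\[
\int\!\!\int\pi(\xi)W(\xi,\eta)\,d\xi\,d\eta\le\int\min\{t,d(\eta)\}\,d\eta=\int_0^tb_X .
\]
Apply this to the events $\sigma<t$, where $\sigma$ is uniform on $[0,1]$ and arbitrarily correlated with $\xi$. Superposing, we get for every bounded nonincreasing $\mu\ge0$
\begin{equation}
\av{\mu(\sigma)X}\le\int_0^1\mu\,b_X,\qquad\text{in particular}\qquad\int_0^1\mu\,a_X\le\int_0^1\mu\,b_X .\label{EG}
\end{equation}
This is the classical continuous form of the degree conditions. The converse is due to Lorentz \cite{L}: if $\int_0^ta_Y\le\int_0^tb_Y$ for all $t$, there is a measurable subset of the unit square whose vertical and horizontal sections both have lengths $a_Y$. Its indicator function, averaged with its transpose, is a $W$ for which $X$ has the law of $Y$.\\

We shall repeatedly use the convex function $\varphi(z)=1-\alpha+\alpha z-z^\alpha\ge0$, which vanishes only at $z=1$, and the identity
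\begin{equation}
(1-\alpha)w^\alpha+\alpha w^{\alpha-1}\rho-\rho^\alpha=w^\alpha\varphi(\rho/w),\qquad w>0.\label{tan}
\end{equation}
Let first $q\le2$ and take $w=\rho_*(x)$. Since $\rho_*^{\alpha-1}$ is positive and affine in $x$, integration gives
\begin{equation}
\Phi(Y)\le\int_0^1\rho_*^\alpha+{\rm const}\cdot(\av Y-p),\label{easy}
\end{equation}
with equality only if $Y$ has density $\rho_*$.

It remains to realize $\rho_*$. Its functions $a,b$ satisfy $|b'(t)|\propto(t+x_0)^{-q'}$ and $|a'(t)|\propto(t+y_0)^{-q}$ with some $x_0,y_0>0$. For $q=2$ one has $a(t)=b(t)=(1-t)/(1+ct)$, which is a threshold network. For $q<2$ the derivative of $\ln(b'/a')$ has the sign of $q(t+x_0)-q'(t+y_0)$, which decreases in $t$. Thus $b-a$ decreases on a single interval and is nondecreasing elsewhere. It vanishes at $0$ and $1$, so it is first nonnegative and then nonpositive. Its total integral is zero, so Lorentz's condition holds.\\

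For $q>2$ we use the field method of the calculus of variations, with a field adapted to (\ref{EG}). Let $s=R-t_0$, so that $T(s)=s$. Put $U(t)=-T'(t)$ for $t\le s$ and $U(t)=1$ for $t\ge s$. Then $U$ decreases from $u_0$ to $1$, and $Rh(U)=t+t_0$ on $[0,s]$. Define $\beta=1/(2R)$ and
\begin{equation}
f=\alpha U^{\alpha-1},\quad g=(1-\alpha)U^{-\alpha},\quad \nu=\frac{2\beta}{1+U^{1-2\alpha}},\quad\mu=\beta-\nu .\label{defs}
\end{equation}
On $(0,s)$ we have $f'+g'=2\beta$ and $g'/f'=U^{1-2\alpha}$. Hence $f'=\nu=\beta-\mu$ and $g'=\beta+\mu$ there. Because $\alpha<1/2$, the function $\mu$ is nonnegative and nonincreasing, as (\ref{EG}) requires. It vanishes for $t\ge s$.

Take any $Y$, drop the subscripts, and write $u=U(x)$, $v=U(b(x))$. Put
\begin{gather*}
A=(1-\alpha)(u^\alpha+v^{-\alpha}-1),\qquad B=\alpha(u^{\alpha-1}+v^{1-\alpha}-1),\\
e(x)=A+B\rho-\rho^\alpha .
\end{gather*}
Both $(u^\alpha-1)(1-v^{-\alpha})$ and $(1-u^{\alpha-1})(v^{1-\alpha}-1)$ are nonnegative. Therefore
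\begin{equation}
A\ge(1-\alpha)(u/v)^\alpha,\qquad B\ge\alpha(u/v)^{\alpha-1}.\label{AB}
\end{equation}
By (\ref{tan}) we get $e\ge0$, and $e=0$ requires $\rho=u/v$.

Now integrate $A+B\rho$ over $x$. We have $\int f\rho\le\av{f(Y)}$ and $\int(v^{1-\alpha}-1)\rho\,dx\le\int(U^{1-\alpha}-1)\,dt$, with equalities when $Y$ has a density. With constants $c_0,c_1$ independent of $Y$, this gives
\begin{align*}
\Phi(Y)+\int_0^1e&\le c_0+\av{f(Y)}+\int_0^1g(b(x))\,dx\\
&=c_1+\beta\int_0^s(a+b)+\int_0^1\mu\,(a-b).
\end{align*}
The region under the graph of $b$ has area $\av Y$. By inclusion and exclusion, $\int_0^s(a+b)=\av Y+s^2-\Omega$. Here $\Omega\ge0$ is the area of this region inside $[s,1]^2$ plus the area of its complement inside $[0,s]^2$.

For $b=T$ one has $e=0$, $\Omega=0$ and $a=b$, and all the steps are equalities. This identifies $c_1$ and yields
\begin{equation}
\Phi(Y)+\Delta\le V+\beta(\av Y-p)+\int_0^1\mu\,(a_Y-b_Y),\qquad\Delta=\int_0^1e+\beta\Omega,\label{main}
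\end{equation}
with $V$ as in (\ref{V}). For $Y=X$, eq.~(\ref{EG}) now gives $\Phi(X)\le V$. Equality forces $X$ to have a density, since $f>0$. It also forces $b'=-U(x)/U(b)$ with $b(0)=1$. This Lipschitz equation has the single solution $b=T$. The first part of $(d)$ is proved.\\

We return to the degrees themselves. If $B_k(x)$ denotes the binomial probability of $D=k$ given $X=x$, then $NB_k$ is a probability density in $x$. Jensen's inequality gives $[NP(k)]^\alpha\ge\int\rho_X^\alpha NB_k$. Summing over $k$ for the network of $(d)$, we find
\begin{equation}
Z_N\ge N^{1-\alpha}V(p).\label{lower}
\end{equation}

To prove $(a)$, note that $P_q^{\alpha-1}$ is affine in $k$. Eq.~(\ref{tan}) then gives $Z[P_q]-Z[P]=\sum P_q^\alpha\varphi(P/P_q)$ for every $P$ of mean $\lambda$. By Fatou's lemma it is enough to find networks whose degree laws tend to $P_q$. Euler's integral for $(1+k/k_0)^{-q'}$ writes $P_q$ as a mixture of geometric laws, hence of Poisson laws (cf.\ \cite{AT}). Let $\theta(\xi)$ be the random Poisson mean. Truncate it at $N^{1/3}$ and rescale it to have mean $\lambda$, obtaining $\theta_N$. For large $N$ the choice $W=\theta_N(\xi)\theta_N(\eta)/[\lambda(N-1)]$ is admissible, and it has the required limit.

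To prove $(b)$, observe that for $q=2$
\[
V=\frac{\sqrt{1+c}\,\ln(1+c)}{c},\qquad p=\frac{(1+c)\ln(1+c)-c}{c^2}.
\]
Thus $V^2\ge p\ln(1+c)$. Since $\rho_*\le1+c$, we also have $1+c\ge1/(2p)$. Eq.~(\ref{lower}) gives $Z_N\ge\sqrt{\lambda\ln N}-o(1)$. On the other hand, with $m_K=\sum_{k\le K}kP_N(k)$, the Cauchy--Schwarz inequality gives
\[
Z[P_N]\le K+1+\sqrt{(\lambda-m_K)(1+\ln N)}.
\]
The case $K=0$ determines $Z_N$, and general $K$ shows that $m_K\to0$. As $1-P_N(0)\le m_K+\lambda/K$, statement $(b)$ follows.\\

Statement $(c)$ is more delicate. The hubs contribute a power of $N$ to $Z$, whereas each decade of finite degrees contributes only a constant. We therefore need (\ref{lower}) to be sharp up to a bounded error.

From now on $Y=(D+\omega)/N$, where $\omega$ is independent and uniform on $[0,1]$. Then $\rho_Y(x)=NP_N(\lfloor Nx\rfloor)$ and $Z[P_N]=N^{1-\alpha}\Phi(Y)$. The rank $\sigma=b_Y(Y)$ is uniform, and $Y=a_Y(\sigma)$ almost surely. By (\ref{EG}),
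\[
\int\mu\,a_Y=\av{\mu(\sigma)Y}\le\int\mu\,b_X+\av{\mu(\sigma)(Y-X)}.
\]
Inserting this into (\ref{main}) and writing $F(x)=\int_0^x\nu$, we obtain
\begin{gather}
\Phi(Y)+\Delta\le V+E_1+E_2,\label{errors}\\
E_1=\av{F(Y)-F(X)},\qquad E_2=\av{\mu(\sigma)(Y-X)}.\nonumber
\end{gather}
At fixed $p$ both errors are at most $\beta\av{|Y-X|}=O(N^{-1/2})$. Together with (\ref{lower}), and with (\ref{easy}) for $q\le2$, this completes $(d)$. At fixed $\lambda$ we shall instead absorb the errors into $\Delta$.\\

Below $N$ is large, $C$ denotes constants depending only on $q$ and $\min\{\lambda,1\}$, and $\asymp$ means equality up to such factors. Since $p\ge1/(2u_0)$, we have $u_0\to\infty$, and (\ref{asym}) gives
\begin{equation}
Nt_0\to\kappa,\qquad\frac{u_0}{N}\to\frac{q-1}{\kappa},\qquad s\sim R\asymp f(0)\asymp(\lambda/N)^{1-\alpha}.\label{scales}
\end{equation}
For $u\ge1$ one has $(1-\alpha)u^{-\alpha}\le h(u)\le u^{-\alpha}$. Hence, for $0\le t\le2s$,
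\begin{equation}
U^\alpha\asymp\frac{R}{t+t_0},\qquad f\asymp\Big(\frac{t+t_0}{R}\Big)^{q-1},\qquad\nu\asymp\frac{f}{t+t_0}.\label{sizes}
\end{equation}
Also $u|h'(u)|\ge\alpha(1-\alpha)h(u)$. Fixing an integer $m\ge1/[\alpha(1-\alpha)]$, we get almost everywhere on $[0,1]$
\begin{equation}
0\le\nu'/\nu\le|U'|/U\le m/(t+t_0).\label{growth}
\end{equation}

We also need bounds in terms of $\Delta$. Eqs.~(\ref{tan}) and (\ref{AB}) with $w=zu/v$ give $\rho^\alpha\le z^\alpha A+z^{\alpha-1}B\rho$ for every $z>0$. Making either coefficient equal to $1/2$ yields $B\rho\le2e+CA$ and $A\le2e+CB\rho$. Moreover $\alpha v^{-\alpha}\le A\le u^\alpha$ and $f(x)\le B\le v^{1-\alpha}$. In particular $f(b(x))=\alpha v^{\alpha-1}\le v^{2\alpha-1}A$. It follows that
\begin{equation}
f(x)\rho\le2e+CU(x)^\alpha,\qquad f(b(x))\le2e+CU(b(x))^\alpha\rho .\label{self}
\end{equation}
Finally, inscribing rectangles shows that $\Omega\ge s[b(2s)-s]$ and $\Omega\ge s[a(2s)-s]$. Therefore
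\begin{equation}
a(2s)+b(2s)\le C(s+\Delta).\label{corner}
\end{equation}

Consider $E_1$, and put $\delta=|Y-X|/(X+t_0)$. By (\ref{growth}), between $X$ and $Y$ the function $\nu$ differs from $\nu(X)$ by at most $\nu(X)[(1+\delta)^m-1]$. Thus
\[
F(Y)-F(X)\le\nu(X)(Y-X)+C\nu(X)(X+t_0)(\delta^2+\delta^{m+1}).
\]
Given $X$, the variable $N(Y-X)$ has mean $\frac12-X$. By the standard binomial moment bound, its $j$-th absolute moment is at most $C(1+NX)^{j/2}$ for $2\le j\le m+1$. So the conditional mean of $\delta^j$ is at most $C/[N(X+t_0)]$, and $E_1\le C\av{\nu(X)}/N$.

A binomial variable is at least the integer part of its mean with probability at least $1/2$. On this event $Y+t_0\ge(X+t_0)/C$, and hence $\nu(Y)\ge\nu(X)/C$ by (\ref{growth}). It follows that $E_1\le C\av{\nu(Y)}/N$.

We split this last bound into three parts. The values $Y>2s$ contribute $C\beta b(2s)/N$. This is $o(s+\Delta)$ by (\ref{corner}), because $Ns\to\infty$. By (\ref{sizes}) and (\ref{self}), the values $Y\le2s$ with $N(Y+t_0)\ge K$ contribute at most
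\[
\frac{C\Delta}{K}+C\int_0^{2s}\frac{R\,dx}{N(x+t_0)^2}\le\frac{C\Delta}{K}+\frac{CR}{Nt_0}.
\]
We fix $K$ so that the first term is at most $\Delta/4$. For the remaining values (\ref{sizes}) gives $f(Y)\le Cf(0)\le CR$, so they contribute at most $CR/(Nt_0)$. Altogether
\begin{equation}
E_1\le\Delta/4+Cs/\lambda+o(s+\Delta).\label{E1}
\end{equation}

Consider next $E_2$. Let $Y'$ be a copy of $Y$, independent of it given $X$, and let $\sigma'=b(Y')$. Then
\[
\av{\mu(\sigma)(Y'-X)}\le\frac1{2N}\int_0^s\mu\le\frac1N=o(s).
\]
Exchanging $Y$ and $Y'$ in the remaining term, we get
\[
E_2\le\big\langle[\mu(\sigma)-\mu(\sigma')](Y-Y')\,{\bf 1}_{Y>Y'}\big\rangle+o(s).
\]
For $Y>Y'$ the square bracket lies between $0$ and $\nu(\sigma')$, and it vanishes unless $\sigma<s$.

Put $\varepsilon=N^{-\alpha/3}$. By Bernstein's inequality, $Y$ and $Y'$ both lie within $\varepsilon(X+s)/4$ of $X$, except with probability at most $4\exp(-\varepsilon^2Ns/C)$. This is smaller than any power of $N$, so the exception contributes $o(s)$. Otherwise $Y-Y'\le\varepsilon(Y'+s)$. Separating the cases $\sigma'<s$ and $\sigma<s\le\sigma'$, we find
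\[
E_2\le\varepsilon\int_0^s\nu\,(a+s)+\varepsilon\beta s\,[a(s)+s]+o(s).
\]
Let $I=\int_0^1f(b(x))\,dx$. Then $I=f(0)+\int_0^s\nu a$, and also $I\ge\alpha a(s)$. Thus $E_2\le C\varepsilon I+o(s)$. Using $f\le\alpha$ and (\ref{corner}) where $b>2s$, and (\ref{self}) elsewhere, we get
\[
I\le\alpha a(2s)+2\Delta+C\int_0^{2s}U^\alpha\le C(\Delta+s\ln N).
\]
Hence $E_2=o(s+\Delta)$. With (\ref{errors}) and (\ref{E1}) this gives, uniformly in $W$,
\begin{equation}
Z[P_N]+\tfrac12N^{1-\alpha}\Delta\le N^{1-\alpha}V(p)+C\lambda^{-\alpha}.\label{stable}
\end{equation}
Eq.~(\ref{ZN}) now follows from (\ref{lower}) and (\ref{asym}). Moreover, every optimal sequence has $N^{1-\alpha}\Delta\le C\lambda^{-\alpha}$.\\

It remains to read off the degree distribution. The fixed mean ensures that any limit $P$ is normalized. Since $A\ge(1-\alpha)(u^\alpha-1)$ and $B\ge\alpha u^{\alpha-1}$, we have $U^\alpha\varphi(\rho/U)\le e+1$. From $h(U(t))/h(u_0)=1+t/t_0$ and (\ref{scales}) we see that $U(y/N)/N\to r(y)$, uniformly for bounded $y$. Integrate over $0\le x\le L/N$ and multiply by $N^{1-\alpha}$. Letting first $N$ and then $L$ tend to infinity, we obtain
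\begin{equation}
\int_0^\infty r(y)^\alpha\,\varphi\Big(\frac{P(\lfloor y\rfloor)}{r(y)}\Big)dy\le C\lambda^{-\alpha}.\label{limit}
\end{equation}

Let $\tau(k)=\int_k^\infty r=(1+k/\kappa)^{1-q}$. As $r^{\alpha-1}$ increases, Jensen's inequality bounds the part $y\ge k$ of this integral from below by
\[
r(k)^{\alpha-1}\tau(k)\ \varphi\Big(\frac{1}{\tau(k)}\sum_{j\ge k}P(j)\Big).
\]
The prefactor equals $[\kappa/(q-1)]^{1-\alpha}$ for every $k$. The argument of $\varphi$ must therefore tend to $1$, which is (\ref{tail}).

Next, $z^\alpha\le1-2\alpha+2\alpha\sqrt z$ gives $\varphi(z)\ge\alpha(\sqrt z-1)^2$. Since $r^\alpha\ge r(0)^{\alpha-1}r$, eq.~(\ref{limit}) implies $\int(\sqrt P-\sqrt r)^2dy\le C/\lambda$. The Cauchy--Schwarz inequality yields (\ref{whole}) for $\lambda\ge1$. For $\lambda<1$ that bound is trivial.

Finally, fix $0<x<1$. For large $N$ we have $x>s$ and $b(x)\le\av Y/x<s$. On $[x,1]$ the function $\psi=T\circ b$ then satisfies $\psi'=v\rho$, $\psi(1)=1$ and $e=v^{-\alpha}\varphi(\psi')$. By Jensen's inequality,
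\[
(1-x)\,\varphi\Big(\frac{1-\psi(x)}{1-x}\Big)\le u_0^\alpha\Delta=O(N^{2\alpha-1})\to0 .
\]
Thus $T(b(x))\to x$. But $T(y/N)\to\tau(y)$, and $\tau$ is strictly decreasing, so $Nb(x)\to\tau^{-1}(x)$. Since $b(x+1/N)\le{\rm Prob}(D>xN)\le b(x)$, this is (\ref{hubs}), and $(c)$ is proved.\\

Why does the exponent turn back at $q=2$? For $q>2$ entropy is gained mainly by spreading degrees over the macroscopic range. There the density in (\ref{hubs}) still has the old exponent $q'<2$. Every link of a hub has a second end, however, and nearly all of these lie on ordinary nodes. This leaves the hubs only $\lambda/2$. In the threshold network the ordinary nodes have the transposed rank--degree curve of the hubs, and transposition turns $q'$ into $q$.

As a consequence, an exponent alone does not fix the entropy. The value $\gamma=2.54$ fitted to the World Wide Web in \cite{WW} corresponds both to their $q=1.65$ and to $q=2.54$. The two cases are told apart by the hubs (\ref{hubs}). These are absent in case $(a)$, where $P_q$ retains the whole mean $\lambda$.\\

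Two limitations should be kept in mind. First, $P(k)$ is an ensemble average, and the results concern hidden-variable networks. Some such restriction is needed, since mixing regular graphs of different degrees produces essentially any $P(k)$. Other classes of ensembles may give other answers. Second, for $q>2$ we have found the tail with its amplitude, but individual probabilities only to the accuracy (\ref{whole}). We have not shown that all subsequences have the same limit at small $k$.\\

In summary, we have maximized nonextensive entropy over networks for every $q>1$. The law of \cite{WW} is the answer exactly when $q<2$. Beyond this point the network condenses, and on both sides of it the degree exponent is $\gamma=\max\{q,\,q/(q-1)\}$.\\

The principle can therefore produce every exponent $\gamma>2$, each in two ways, but no smaller one. The bound $\gamma>2$, which was previously secured by excluding $q\ge2$, now comes out of the maximization itself.

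\end{document}
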